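\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Mr}{\mathbb M^{\mathrm{rcf}}}
\newcommand{\Mf}{\mathbb M^{\mathrm{fin}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}

\title[Ideal lattices of weighted Leavitt path algebras]{A short proof of Preusser's theorem on the ideal lattices of weighted Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $L$ be the Leavitt path algebra of a row-finite weighted graph over a field $K$. Preusser recently proved that either $L$ is isomorphic to an ordinary Leavitt path algebra, or the ideal lattice of each countably generated unital $K$-algebra occurs as an interval in the ideal lattice of $L$, compatibly with products. We give a shorter proof of this theorem. A minimality argument for paths merges three of the four cases of the original proof, and the two cases that remain are settled by the same $2\times2$ matrix calculation.
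\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ideals of an ordinary Leavitt path algebra form a distributive lattice, and any two of them commute \cite{Rangaswamy}. The survey \cite{Survey} asks for a description of the ideals of the weighted Leavitt path algebras introduced by Hazrat \cite{Hazrat}. Results on ideals generated by idempotents or by vertices were obtained by Ara \cite{Ara}, by Hazrat and Nam \cite{HazratNam}, and by Damalerio, Hazrat and Nam \cite{DHN}.

Preusser \cite[Theorem~6]{Note} has shown that the full ideal lattice is very complicated as soon as one leaves the ordinary class. Let $L=L_K(E,w)$, where $K$ is a field and $(E,w)$ is row-finite. By \cite[Theorems~1 and~2]{Preusser}, the algebra $L$ is isomorphic to an ordinary Leavitt path algebra exactly when four graph conditions (LPA1)--(LPA4) hold. Preusser's theorem says that if one of them fails, then each countably generated unital $K$-algebra $B$ admits a lattice isomorphism
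\begin{equation}\label{eq:main}
 \Id(B)\cong[Y,Z]\subseteq\Id(L)
\end{equation}
which respects products modulo $Y$. We prove this theorem in the same generality by a shorter argument. The only earlier proof we know of is the one in \cite{Note}.

The overall plan is Preusser's. One starts with the representation of $L$ given by a branching system, perturbs it by an invertible $2\times2$ matrix, and shows that the new image contains an algebra of finitary matrices. In \cite{Note} this is done separately for each of the four conditions. The simplification comes from three observations.

First, the failures of (LPA2), (LPA3) and (LPA4) can be treated together (Lemma~\ref{lem:paths}). Each of them yields a path $p$ that starts with an edge of weight at least two, and a word $d$ in the generators, based at the range of $p$, that does not involve the last edge of $p$. Perturbing that edge changes $p$ and leaves $d$ alone. Second, the coefficients can then be read off directly from the words $p_idp_j^*$ (see \S\ref{subsec:algebras} for the notation), by the same calculation that handles (LPA1). This replaces the common extraction calculation, the path matrix units and Cases~2--4 of \cite[Section~5]{Note}. Third, almost any branching system will do, after composing with one permutation and passing to an orbit. Hence we need neither the extension of prescribed values in \cite[\S4.2]{Note} nor the identification of an ideal of the perturbed image in \cite[Lemmas~3 and~4]{Note}.

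Lemma~\ref{lem:transfer} below is \cite[Lemma~2]{Note}, and our Case~1, together with Lemma~\ref{lem:W}, is a streamlined form of Case~1 there. The idea of perturbing the last edge of a path comes from Cases~3 and~4 there. We include all proofs, so that \eqref{eq:main} is derived from the defining relations alone. For the converse direction we quote the same two published results as \cite{Note}.

Section~2 fixes notation, Section~3 contains three lemmas on matrices, and Section~4 recalls branching systems. The representation is constructed in Section~5, and the theorem is deduced in Section~6.

\section{Preliminaries}
We fix a field $K$. Algebras are associative $K$-algebras, possibly without identity, and ideals are two-sided. Generators of a unital algebra are understood to generate it together with~$1$.

\subsection{Lattices}
The ideals of an algebra $R$ form a lattice $\Id(R)$ under sum and intersection. For ideals $Y\subseteq Z$, the \emph{interval} $[Y,Z]$ is the sublattice of ideals lying between $Y$ and $Z$. The lattice $\Id(R)$ is \emph{distributive} if $I\cap(J+J')=(I\cap J)+(I\cap J')$ for all ideals $I,J,J'$.

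\subsection{Weighted graphs and Condition (LPA)}
A \emph{weighted graph} $(E,w)$ consists of a directed graph $E=(E^0,E^1,s,r)$ and a map $w:E^1\to\{1,2,\dots\}$. We always assume that it is \emph{row-finite}, meaning that every set $s^{-1}(v)$ is finite. Let $w(v)$ be the largest weight of an edge in $s^{-1}(v)$, with $w(v)=0$ if there is no such edge.

An edge of weight at least $2$ is \emph{heavy}. The length of a path $p$ is denoted by $|p|$, and $T(v)$ is the set of ranges of the paths of length $\geq0$ starting at $v$. Edges $e,f$ are \emph{in line} if $e=f$, $s(f)\in T(r(e))$ or $s(e)\in T(r(f))$. A \emph{cycle} is a closed path of positive length whose edges have pairwise distinct sources. \emph{Condition (LPA)} of \cite{Preusser} is the conjunction of the following.
\begin{enumerate}
\item[(LPA1)] Distinct heavy edges have distinct sources.
\item[(LPA2)] If $e$ is heavy, then each vertex of $T(r(e))$ emits at most one edge.
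\item[(LPA3)] Heavy edges $e,f$ with $T(r(e))\cap T(r(f))\neq\emptyset$ are in line.
\item[(LPA4)] A heavy edge $e$ lies on every cycle based in $T(r(e))$.
\end{enumerate}

We call an edge \emph{plain} if it has weight $1$ and no other edge has the same source. A \emph{heavy path} is a path whose first edge is heavy. A heavy path is \emph{straight} if all its edges after the first are plain.

\subsection{Weighted Leavitt path algebras}\label{subsec:algebras}
The algebra $L_K(E,w)$ has generators $v,e_i,e_i^*$, where $v\in E^0$, $e\in E^1$ and $1\leq i\leq w(e)$. With the convention $e_i=e_i^*=0$ for $i>w(e)$, its defining relations are
\begin{enumerate}[(W1)]
\item $uv=\delta_{uv}u$ for $u,v\in E^0$,
\item $s(e)e_i=e_i=e_ir(e)$ and $r(e)e_i^*=e_i^*=e_i^*s(e)$,
\item $\sum_{i=1}^{w(v)}e_i^*f_i=\delta_{ef}r(e)$ for $v\in E^0$ and $e,f\in s^{-1}(v)$,
\item $\sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}v$ for $v\in E^0$ and $1\leq i,j\leq w(v)$.
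\end{enumerate}
The \emph{ordinary} Leavitt path algebras of row-finite graphs are obtained when all weights equal~$1$. For a heavy path $p=ek^{(1)}\cdots k^{(n)}$, where $n\geq0$, we write
\[
 p_i=e_ik^{(1)}_1\cdots k^{(n)}_1,\qquad
 p_i^*=(k^{(n)}_1)^*\cdots(k^{(1)}_1)^*e_i^*\qquad(i=1,2).
\]

We quote two facts, which are used only in the last paragraph of the proof of Theorem~\ref{thm:main}.
\begin{enumerate}[(F1)]
\item If $(E,w)$ satisfies Condition (LPA), then $L_K(E,w)$ is isomorphic to an ordinary Leavitt path algebra over $K$ \cite[Theorem~1]{Preusser}.
\item If $R$ is an ordinary Leavitt path algebra over a field, then $IJ=JI$ for all $I,J\in\Id(R)$, and $\Id(R)$ is distributive \cite[Theorems~3.4 and~4.3]{Rangaswamy}.
\end{enumerate}

\section{Three lemmas on row- and column-finite matrices}
Let $A$ be a unital algebra and $X$ a set. The $X\times X$ matrices over $A$ with finitely many nonzero entries in each row and each column form a unital algebra $\Mr_X(A)$. The \emph{finitary} matrices, those with finitely many nonzero entries altogether, form an ideal $\Mf_X(A)$ of it. The matrix units are denoted by $E_{xy}$. For $Q\subseteq X$ we put $1_Q=\sum_{x\in Q}E_{xx}$; sums of this kind are to be read entrywise.

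Embeddings into two-generator rings by means of infinite matrices go back to \cite{OVW}. For versions with an ideal of finitary matrices, see \cite{AA}, \cite[Section~3]{AAJZ} and \cite[Lemma~1]{Note}. The following variant uses the bilateral shift, as \cite{AAJZ} does, and stores all other data in one nilpotent matrix.

\begin{lemma}\label{lem:two}
Let $B$ be a countably generated unital algebra. Then $\Mr_\Z(B)$ has a unital subalgebra $A\supseteq\Mf_\Z(B)$ generated by two elements $a,b$, where $b$ is invertible in $A$.
\end{lemma}
\begin{proof}
Let $c_2,c_3,\dots$ generate $B$, and put
\[
 N=E_{-1,0}+E_{0,1}+\sum_{k\geq2}c_kE_{-k,k},\qquad
 b=\sum_{n\in\Z}E_{n,n+1},\qquad a=b^{-1}(1-N).
\]
Then $N^2=E_{-1,1}$ and $N^3=0$. The unital algebra $A$ generated by $a,b$ contains $N=1-ba$ and $b^{-1}=a(1+N+N^2)$. It therefore contains all the matrices $E_{mn}=b^{-m-1}N^2b^{n-1}$ and $c_kE_{mn}=E_{m,-k}NE_{kn}$, and these generate $\Mf_\Z(B)$.
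\end{proof}

\begin{lemma}[{\cite[Lemma~2]{Note}}]\label{lem:transfer}
Let $B$ be a unital algebra and $\Lambda\neq\emptyset$. Suppose that the image of an algebra homomorphism $\pi:R\to\Mr_\Lambda(B)$ contains $\Mf_\Lambda(B)$. Then $\Phi(I)=\pi^{-1}(\Mf_\Lambda(I))$ defines a lattice isomorphism $\Id(B)\to[\Phi(0),\Phi(B)]$, and $\Phi(IJ)=\Phi(I)\Phi(J)+\Phi(0)$.
\end{lemma}
\begin{proof}
Each $\Mf_\Lambda(I)$ is an ideal of $\pi(R)$. Conversely, let $H\subseteq\Mf_\Lambda(B)$ be an ideal of $\pi(R)$. The identity $(xE_{\kappa\lambda})h(yE_{\mu\nu})=xh_{\lambda\mu}yE_{\kappa\nu}$, for $x,y\in B$ and $h\in H$, shows that the entries of the members of $H$ form an ideal $I$ of $B$ and that $H=\Mf_\Lambda(I)$. Thus $I\mapsto\Mf_\Lambda(I)$ is an order isomorphism from $\Id(B)$ onto the interval $[0,\Mf_\Lambda(B)]$ of $\Id(\pi(R))$. It preserves products. Both claims now follow from the correspondence between the ideals of $\pi(R)$ and the ideals of $R$ containing $\ker\pi=\Phi(0)$.
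\end{proof}

\begin{lemma}\label{lem:W}
Let $A$ be a unital algebra generated by an element $a$ and an invertible element~$b$. Let $t\in X$ and $\cM=\Mr_X(A)$. There is an invertible matrix $W\in\mathbb M_2(\cM)$ such that
\begin{enumerate}[\upshape(i)]
\item $W-1$ and $W^{-1}-1$ belong to $\mathbb M_2(AE_{tt})$, and
\item if $Q_1,Q_2\subseteq X$ and $t\in Q_1\setminus Q_2$, then any subalgebra of $\cM$ containing the four entries of $W\diag(1_{Q_1},1_{Q_2})W^{-1}$ contains $AE_{tt}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c=ab^{-2}$ and
\[
 M=\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&-b\\0&1\end{pmatrix},
 \quad\text{so that}\quad
 M\begin{pmatrix}1&0\\0&0\end{pmatrix}M^{-1}
 =\begin{pmatrix}1-bc&b\\c-cbc&cb\end{pmatrix}.
\]
View the elements of $\mathbb M_2(\cM)$ as matrices over $A$ indexed by $\{1,2\}\times X$. Let $W$ agree with $M$ on the two indices $(1,t),(2,t)$ and with the identity matrix elsewhere. Then (i) holds. Conjugation by $W$ changes the diagonal matrix $\diag(1_{Q_1},1_{Q_2})$ only on these two indices, where its submatrix is $\diag(1,0)$. Write $(C_{ij})\in\mathbb M_2(\cM)$ for the conjugate. Then $C_{22}$ is diagonal with $(t,t)$-entry $cb$, and
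\[
 C_{12}=bE_{tt},\qquad C_{22}C_{12}=cb^2E_{tt}=aE_{tt}.
\]
A subalgebra containing these two matrices contains $bAE_{tt}=AE_{tt}$.
\end{proof}

\section{Representations defined by branching systems}
Let $L=L_K(E,w)$ and let $A$ be a nonzero unital algebra. Branching systems were introduced for ordinary Leavitt path algebras in \cite{GR} and for weighted ones in \cite[Section~5]{HPS}. A \emph{branching system} consists of a set $X=\bigsqcup_{v\in E^0}X_v$, decompositions
\begin{equation}\label{eq:partitions}
 X_v=\bigsqcup_{\substack{e\in s^{-1}(v)\\ w(e)\geq i}}D_{e,i}\quad(v\in E^0,\ 1\leq i\leq w(v)),\qquad
 X_{r(e)}=\bigsqcup_{i=1}^{w(e)}R_{e,i}\quad(e\in E^1),
\end{equation}
and bijections $\theta_{e,i}:D_{e,i}\to R_{e,i}$. Empty sets are allowed.

The \emph{matrix} of an injective map $\theta:D\to X$, where $D\subseteq X$, is $\sum_{x\in D}E_{x,\theta(x)}\in\Mr_X(A)$. Let $\bar e_i$ be the matrix of $\theta_{e,i}$, let $\bar e_i^*$ be its transpose, and put $\bar v=1_{X_v}$. Since the unions in \eqref{eq:partitions} are disjoint,
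\begin{equation}\label{eq:products}
 \bar e_i^*\bar f_i=\delta_{ef}1_{R_{e,i}}\quad\text{if }s(e)=s(f),\qquad\qquad
 \bar e_i\bar e_j^*=\delta_{ij}1_{D_{e,i}}.
\end{equation}
Summing over $i$ and over $e$, respectively, gives (W3) and (W4), while (W1) and (W2) are clear. We obtain a homomorphism $L\to\Mr_X(A)$, $\ell\mapsto\bar\ell$, whose image we denote by $\bar L$.

Call a branching system \emph{full} if all the sets $D_{e,i}$ are nonempty. To construct one, take every $X_v$ countably infinite, choose decompositions \eqref{eq:partitions} into infinite parts, and choose the bijections arbitrarily. The decompositions can be chosen independently of each other. Hence, given heavy edges $e,f$ with the same source (possibly $e=f$), there is a full system in which $D_{e,1}\cap D_{f,2}\neq\emptyset$.

The \emph{orbit} of $t\in X$ consists of the points reached from $t$ by finitely many applications of the maps $\theta_{e,i}^{\pm1}$. Intersecting all the sets with this orbit gives another branching system, in which each $\bar\ell$ is replaced by its submatrix on the orbit. We call this \emph{passing to the orbit of} $t$.

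\begin{lemma}\label{lem:orbit}
If $X$ is the orbit of $t$, then any subalgebra $S$ of $\Mr_X(A)$ that contains $AE_{tt}$ and $\bar L$ contains $\Mf_X(A)$.
\end{lemma}
\begin{proof}
If $\theta_{e,i}(x)=y$, then $E_{tx}\bar e_i=E_{ty}$ and $E_{ty}\bar e_i^*=E_{tx}$. By induction, $E_{tx}\in S$ for all $x\in X$. The transposed identities give $E_{xt}\in S$. Hence $AE_{xy}=E_{xt}(AE_{tt})E_{ty}\subseteq S$ for all $x,y\in X$.
\end{proof}

\section{Representations when Condition (LPA) fails}
Under Condition (LPA), two distinct edges whose sources are reached by heavy paths have distinct ranges \cite[Section~5]{Preusser}. The next lemma goes in the opposite direction.

\begin{lemma}\label{lem:paths}
Suppose that one of \textup{(LPA2)--(LPA4)} fails. Then there is a straight heavy path $p$ whose last edge $f$ occurs in it only once, and such that
\begin{enumerate}[\upshape(a)]
\item $r(p)$ emits at least two edges, or
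\item $r(p)=r(q)$ for a straight heavy path $q$ that does not contain $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (LPA2) fails, let $p$ be a shortest heavy path satisfying (a). An edge after the first cannot be heavy, since we could start with it, and cannot share its source with another edge, since we could stop before it. So $p$ is straight. An earlier occurrence of $f$ would also allow us to stop sooner.

Now let (LPA2) hold. There are two heavy paths with a common range, neither of which is a terminal segment of the other. Indeed, if $e,e'$ violate (LPA3), take paths with first edges $e,e'$ and a common range; neither contains the first edge of the other, because $e,e'$ are not in line. If a heavy edge $e$ and a cycle $c$ violate (LPA4), take $h$ and $hc^{|h|}$, where the path $h$ starts with $e$ and ends at the base of $c$; the last $|h|$ edges of $hc^{|h|}$ do not include $e$.

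Deleting the longest common terminal segment leaves two heavy paths with a common range and different last edges. Among all pairs of heavy paths with these two properties, choose $p,q$ with $|p|+|q|$ minimal and $|p|\geq|q|$. As before, only their first edges are heavy, so both are straight by (LPA2). The last edge $f$ of $p$ is not the last edge of $q$. Hence any other occurrence of $f$ in $p$ or $q$ would end an initial segment of length less than $|p|$. This segment could replace $p$, contrary to minimality. Thus $f$ occurs only once in $p$, and (b) holds.
\end{proof}

\begin{proposition}\label{prop:rep}
Suppose that $(E,w)$ fails Condition \textup{(LPA)}, and put $L=L_K(E,w)$. Let $A$ be a nonzero unital algebra generated by an element $a$ and an invertible element $b$. Then for some nonempty set $X$ there is a homomorphism $\rho:L\to\Mr_X(A)$ whose image contains $\Mf_X(A)$.
\end{proposition}
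\begin{proof}
We shall choose a branching system in which $X$ is the orbit of a point $t$, and let $W$ be the matrix given by Lemma~\ref{lem:W} for this $X$ and $t$. We then define $\rho$ on a few generators; on all the others it agrees with $\ell\mapsto\bar\ell$. By Lemma~\ref{lem:orbit}, it suffices to show that $S=\rho(L)$ contains $AE_{tt}$ and $\bar L$.

\medskip
\noindent\textbf{Case 1.} \emph{\textup{(LPA1)} fails.}

\smallskip\noindent
Let $e\neq f$ be heavy edges with the same source $u$. Take a branching system with a point $t\in D_{e,1}\cap D_{f,2}$, and pass to the orbit of $t$. For $g\in\{e,f\}$ set
\begin{equation}\label{eq:twist1}
 \begin{pmatrix}\rho(g_1)\\ \rho(g_2)\end{pmatrix}
 =W\begin{pmatrix}\bar g_1\\ \bar g_2\end{pmatrix},\qquad
 \begin{pmatrix}\rho(g_1^*)&\rho(g_2^*)\end{pmatrix}
 =\begin{pmatrix}\bar g_1^*&\bar g_2^*\end{pmatrix}W^{-1}.
\end{equation}
If $g$ is any other edge emitted by $u$, then row $t$ of both $\bar g_1$ and $\bar g_2$ is zero, by \eqref{eq:partitions} and the convention that $g_2=0$ if $w(g)=1$. By Lemma~\ref{lem:W}(i), equations \eqref{eq:twist1} therefore hold for all $g\in s^{-1}(u)$.

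Relations (W3) and (W4) at $u$ say that the matrices $U=(g_i)_{i,g}$ and $V=(g_i^*)_{g,i}$, where $1\leq i\leq w(u)$ and $g\in s^{-1}(u)$, satisfy $VU=\diag(r(g))_g$ and $UV=\diag(u,\dots,u)$. We have replaced their images $\bar U,\bar V$ by $\widehat W\bar U$ and $\bar V\widehat W^{-1}$, where $\widehat W=\diag(W,1,\dots,1)$. The entries of $W^{\pm1}$ commute with $\bar u$, so these relations and (W2) are preserved. Thus $\rho$ is a homomorphism.

By \eqref{eq:products},
\[
 \bigl(\rho(e_ie_j^*)\bigr)_{i,j=1,2}=W\diag(1_{D_{e,1}},1_{D_{e,2}})W^{-1}.
\]
As $t\in D_{e,1}\setminus D_{e,2}$, Lemma~\ref{lem:W}(ii) gives $AE_{tt}\subseteq S$. So $W^{\pm1}-1$ have entries in $S$, and solving \eqref{eq:twist1} for $\bar g_i$ and $\bar g_i^*$ shows that $\bar L\subseteq S$.

\medskip
\noindent\textbf{Case 2.} \emph{One of \textup{(LPA2)--(LPA4)} fails.}

\smallskip\noindent
Take $p$, $f$ and, in alternative (b), $q$ from Lemma~\ref{lem:paths}. Let $e$ be the first edge of $p$ and let $z=r(p)$. In alternative (a), choose an edge $g\neq f$ emitted by $z$ and put $d=g_1g_1^*$. In alternative (b), put $d=q_1^*q_1$. Either way, no $f_i$ or $f_i^*$ occurs in the word $d$.

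Take a full branching system with a point $t\in D_{e,1}\cap D_{e,2}$. For a plain edge $k$, the map $\theta_{k,1}$ is a bijection $X_{s(k)}\to X_{r(k)}$. Hence $\bar p_1,\bar p_2$ are the matrices of injective maps $\theta_{p,i}:D_{e,i}\to X_z$ with disjoint nonempty images, and the same applies to $q$. It follows that
\[
 \bar d=1_Q\quad\text{with}\quad\emptyset\neq Q\subsetneq X_z.
\]
Indeed, in (a) we have $Q=D_{g,1}$, which misses $D_{g',1}$ for a second edge $g'$ emitted by $z$. In (b), $Q$ is the image of $\theta_{q,1}$, which misses the image of $\theta_{q,2}$.

If all the maps $\theta_{f,i}$ are followed by one permutation of $X_z$, we get another branching system with the same domains and the same $\bar d$. Since $f$ occurs in $p$ only at the end, $\theta_{p,1}$ and $\theta_{p,2}$ are simply followed by that permutation. As $\theta_{p,1}(t)\neq\theta_{p,2}(t)$, we may thus assume that $\theta_{p,1}(t)\in Q$ and $\theta_{p,2}(t)\notin Q$. Now pass to the orbit of $t$, keeping the notation, and put
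\[
 P=\begin{pmatrix}\bar p_1\\ \bar p_2\end{pmatrix},\qquad
 P^*=\begin{pmatrix}\bar p_1^*&\bar p_2^*\end{pmatrix},\qquad
 Q_i=\theta_{p,i}^{-1}(Q).
\]
Then $t\in Q_1\setminus Q_2$. Because $\theta_{p,1}$ and $\theta_{p,2}$ have disjoint images,
\[
 PP^*=\diag(1_{D_{e,1}},1_{D_{e,2}}),\qquad
 P\bar dP^*=\diag(1_{Q_1},1_{Q_2}).
\]
Since $t\in D_{e,1}\cap D_{e,2}$, multiplication by $PP^*$ on either side fixes $W^{\pm1}-1$. Expanding the products, we find that $G=1+P^*(W-1)P\in\Mr_X(A)$ is invertible and that
\[
 G^{-1}=1+P^*(W^{-1}-1)P,\qquad PG=WP,\qquad G^{-1}P^*=P^*W^{-1}.
\]
Moreover, $G$ commutes with $\bar z$, as $P\bar z=P$ and $\bar zP^*=P^*$. Set
\begin{equation}\label{eq:twist2}
 \rho(f_i)=\bar f_iG,\qquad\rho(f_i^*)=G^{-1}\bar f_i^*\qquad(1\leq i\leq w(f)).
\end{equation}
The new factors cancel in (W4), and (W2) and (W3) are preserved because $G$ commutes with~$\bar z$. Thus $\rho$ is a homomorphism.

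We have $\rho(d)=\bar d$, $\rho(p_i)=\bar p_iG$ and $\rho(p_i^*)=G^{-1}\bar p_i^*$. Therefore
\[
 \bigl(\rho(p_idp_j^*)\bigr)_{i,j=1,2}=PG\,\bar d\,G^{-1}P^*
 =W\diag(1_{Q_1},1_{Q_2})W^{-1},
\]
and Lemma~\ref{lem:W}(ii) gives $AE_{tt}\subseteq S$. Now $S$ contains the entries of $W^{\pm1}-1$, as well as the entries $\rho(p_i)$ of $WP$ and $\rho(p_i^*)$ of $P^*W^{-1}$. Hence it contains the entries of $P$ and $P^*$, and so $G^{\pm1}-1\in S$. Solving \eqref{eq:twist2} for $\bar f_i$ and $\bar f_i^*$ shows that $\bar L\subseteq S$.
\end{proof}

\section{The main theorem}
\begin{theorem}[{Preusser \cite[Theorem~6]{Note}}]\label{thm:main}
For a row-finite weighted graph $(E,w)$ and $L=L_K(E,w)$, the following four statements are equivalent.
\begin{enumerate}[\upshape(T1)]
\item Condition \textup{(LPA)} does not hold for $(E,w)$.
\item The lattice $\Id(L)$ is not distributive.
\item There are ideals $I,J$ of $L$ with $IJ\neq JI$.
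\item Each countably generated unital $K$-algebra $B$ admits a lattice isomorphism $\Phi$ from $\Id(B)$ onto an interval $[Y,Z]$ of $\Id(L)$ such that
\[
 \Phi(IJ)=\Phi(I)\Phi(J)+Y\qquad\text{for all }I,J\in\Id(B).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (T1), and let $B$ be as in (T4). If $B=0$, take $Y=Z=0$. Otherwise let $A\subseteq\Mr_\Z(B)$ be the algebra of Lemma~\ref{lem:two}, and let $\rho:L\to\Mr_X(A)$ be given by Proposition~\ref{prop:rep}. Regarding matrices over $A$ as block matrices over $B$, we have
\begin{equation}\label{eq:chain}
 \Mf_{X\times\Z}(B)\subseteq\Mf_X(A)\subseteq\rho(L)\subseteq\Mr_X(A)\subseteq\Mr_{X\times\Z}(B).
\end{equation}
Lemma~\ref{lem:transfer} now gives (T4).

Assume (T4). The ideals $Kx$, $Ky$ and $K(x+y)$ of $K[x,y]/(x,y)^2$ violate the distributive law. So $\Id(L)$ has a nondistributive sublattice, which proves (T2). In the algebra of upper triangular $2\times2$ matrices over $K$, the ideals $I=KE_{11}+KE_{12}$ and $J=KE_{12}$ satisfy $IJ=J\neq0=JI$. The corresponding map $\Phi$ is injective, so $\Phi(I)\Phi(J)+Y\neq\Phi(J)\Phi(I)+Y$. This proves (T3).

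If (T1) is false, then (T2) and (T3) are both false by (F1) and (F2). Hence each of (T2) and (T3) implies (T1).
\end{proof}

\begin{remark}
The count of prime and primitive ideals in \cite[Corollary~7]{Note} starts from a representation of $L$ by row- and column-finite matrices over $K[x_0,x_1,\dots]$ whose image contains all finitary matrices. The inclusions \eqref{eq:chain} provide such a representation, so that count can also be based on Proposition~\ref{prop:rep}.
\end{remark}

\end{document}
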